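# Exact Force-Free Magnetospheres away from the Near-Horizon Attractor of Extreme Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** Force-free fields around the extreme Kerr black hole have been computed to second order in an expansion about their near-horizon (NHEK) attractor. The magnetically dominated examples found in this way are singular on the rotation axis and have infinite energy outflow. We prove that, for an open set of equatorially symmetric horizon data, the expansion converges uniformly up to the axis. This gives exact solutions that are analytic near the whole horizon, are magnetically dominated off the axis, and extract energy and angular momentum at finite rates. The exception of the axis is necessary: no stationary, axisymmetric, $C^1$ force-free field is magnetically dominated at the poles of the extreme horizon. We also construct energy-absorbing solutions on the entire exterior that are regular on the horizon and the axis and magnetically dominated off the axis.

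## 1 Introduction and outline

Relativistic jets are widely attributed to the Blandford–Znajek (BZ) process, in which a magnetosphere taps the rotational energy of a black hole [1]. When the inertia of the plasma is negligible, the magnetosphere obeys force-free electrodynamics (FFE), reviewed in [2]. A physical solution should be regular on the future horizon and on the rotation axis. It should also be magnetically dominated, $F^2>0$, since the evolution equations are hyperbolic in that regime [3].

These requirements are hard to meet together in the Kerr background. The exact solutions of Menon and Dermer [4] and of Brennan, Gralla and Jacobson [5] can be regular, but they are null. Closed-form magnetically dominated solutions were given by Menon [6] and by Adhikari, Menon and Medvedev [7], but the stationary axisymmetric ones are singular on the axis or the horizon. Li and Wang [8] deformed the Menon–Dermer solution through a few orders in $1/r$, and found $F^2>0$ only when some quantities diverge at the poles. The BZ expansion and its refinements [9, 10] assume slow rotation.

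At maximal spin, regular stationary axisymmetric fields generically approach a null attractor in the NHEK limit [11, 12]. Camilloni, Grignani, Harmark, Oliveri and Orselli [13, 14] expanded away from it and showed that $F^2$ can become positive at second order. Their field is singular on the axis and its energy outflow diverges. They left open the construction of a regular, magnetically dominated field with finite energy outflow. The lack of a magnetically dominated solution at extremality was noted again in [10].

In this paper we solve this problem with exact solutions rather than truncated series. We prove that the post-NHEK expansion converges, and we give explicit horizon data for which its sum is analytic on the horizon and the axis, has $F^2>0$ off the axis, and extracts a finite power. We show that this cannot be improved for analytic fields, because any such field threading the extreme horizon vanishes on the axis. For another range of the same data we construct solutions that reach spatial infinity. These absorb energy, while the energy-extracting ones are constructed only near the horizon, as in [13].

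Sec. 2 puts the stream equation in a form adapted to the horizon. Sec. 3 derives the obstruction at the poles. Sec. 4 proves convergence, and Sec. 5 treats the sign of $F^2$ and the outflows. Sec. 6 constructs the global solutions, and Sec. 7 summarizes. Appendix A contains the second-order computation and Appendix B the linear estimates.

**Notation.** We use geometric units and write $u=\cos\theta$, $S=1-u^2$. Except in Secs. 2.1 and 3, we set $a=M=1$ and write $x=r-1$, $\Sigma_0=1+u^2$. "Analytic" means real-analytic.

## 2 Force-free electrodynamics in ingoing coordinates

### 2.1 Field variables and the stream equation

Let $\Sigma=r^2+a^2u^2$ and $\Delta=(r-r_+)(r-r_-)$. The ingoing coordinates, with $dv=dt+(r^2+a^2)dr/\Delta$ and $d\varphi=d\phi+a\,dr/\Delta$, are regular on the future horizon. We call $F$ force-free if $dF=0$, $F_{\mu\nu}j^\nu=0$ and $F\wedge F=0$. The last condition follows from the second wherever $j\neq0$.

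A closed, stationary, axisymmetric field that is regular on the axis has the form

$$F=d\psi\wedge d\varphi-d\chi\wedge dv+f\,dr\wedge du ,\tag{2.1}$$

with $\psi=0$ on the northern axis. Its poloidal current is

$$I=\Sigma F^{ru}=\frac S\Sigma\left[\Delta f+(r^2+a^2)\chi_u-a\psi_u\right].\tag{2.2}$$

The force-free conditions imply $d\psi\wedge d\chi=d\psi\wedge dI=0$.

To construct solutions, we take $\psi,\chi,I$ to be functions of a field-line label $s(r,u)$. Write $d\psi=p(s)ds$ and $d\chi=q(s)ds$, so that the angular velocity of the field lines is $\Omega=q/p$. Define

$$K=(r^2+a^2)q-ap,\qquad L=p-aSq,\qquad H=\frac1\Sigma\left(\frac{K^2}\Delta-\frac{L^2}S\right).$$

The only remaining condition is the stream equation [1, 2]. It is the Euler–Lagrange equation, for the measure $dr\,du$, of

$$\mathcal L=H\left(\Delta s_r^2+Ss_u^2\right)+\frac{\Sigma I^2}{\Delta S}.\tag{2.3}$$

The Lorentz invariant is

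$$F^2=\frac{2I^2}{\Delta S}-\frac{2H}{\Sigma}\left(\Delta s_r^2+Ss_u^2\right).\tag{2.4}$$

If $s=u$ on the horizon, the rates at which energy and angular momentum leave the black hole are [2]

$$\dot E=-2\pi\int_{-1}^1qI\,ds,\qquad \dot J=-2\pi\int_{-1}^1pI\,ds .\tag{2.5}$$

### 2.2 The Znajek conditions at extremality

Set $a=M=1$, so that $\Delta=x^2$, and label the field lines so that $s=u$ on the horizon. The Znajek condition [15], which is Eq. (2.2) at $\Delta=0$, is solved by

$$p=I\,(1+\mathcal G'),\qquad q=I\left(\frac1{1-s^2}+\frac{\mathcal G'}2\right).\tag{2.6}$$

Here $\mathcal G(s)$ is the function of the same name in [13]. The two free functions of the attractor are thus $\mathcal G$ and $I$. We choose

$$I=(1-s^2)^2\sqrt{1+s^2}\;\nu(s),\tag{2.7}$$

where $\mathcal G$ is odd, $\nu$ is even and positive, and both are analytic on $[-1,1]$.

We describe the field lines by $w=\operatorname{artanh}s-\operatorname{artanh}u$. Then

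$$s=\frac{u+\tanh w}{1+u\tanh w},\qquad 1-s^2=Se,\qquad e=(\cosh w+u\sinh w)^{-2},$$

and $s_r=Se\,w_r$, $s_u=e(1+Sw_u)$. One finds $K=I\kappa/(Se)$, $L=I\ell/e$ and $H=I^2N/(x^2\Sigma S^2e^2)$, where

$$\kappa=r^2+s^2+\tfrac12(r^2-1)(1-s^2)\mathcal G',\qquad \ell=e(1+\mathcal G')-1-\tfrac12(1-s^2)\mathcal G',\qquad N=\kappa^2-x^2S\ell^2 .$$

It is useful to introduce

$$\Theta=-(r^2+1)w+s-u-\tfrac12(r^2-1)\mathcal G(s),\tag{2.8}$$

which obeys $\partial\Theta/\partial w=-\kappa$ and $S\Theta_u=\Sigma-\kappa(1+Sw_u)$. Eq. (2.2) then gives $f=I\Theta_u/x^2$, so that

$$F=ds\wedge(p\,d\varphi-q\,dv)+\frac{I\Theta_u}{x^2}\,dr\wedge du .\tag{2.9}$$

Suppose that $w$ is analytic in $(x,u)$ up to $u=\pm1$ and that $\Theta=O(x^2)$. Then $F$ is analytic on the horizon. It is also analytic on the axis, because $q$ is analytic, $p$ contains a factor $S$, and $S\,d\varphi$ is an analytic one-form on the sphere. The condition $\Theta=O(x^2)$ encodes both Znajek conditions of the extreme horizon.

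Since $IK$ depends only on $(r,s)$, the term $2IKs_u/x^2$ is a total $u$-derivative. Subtracting it from (2.3) completes a square, in the manner of Bogomolny:

$$\mathcal L\simeq\frac{I^2}\Sigma\left(\frac{S\Theta_u^2}{x^2}+X\right),\qquad X=Nw_r^2-\ell^2(1+Sw_u)^2 .\tag{2.10}$$

Let $\mathsf E$ be the Euler–Lagrange operator with respect to $w$. The stream equation becomes

$$\frac{\Sigma}{I^2}\,\frac{d}{du}\!\left(\frac{I^2S\Theta_u}{\Sigma}\right)+\frac{(1-s^2)I'}{\kappa I}\,S\Theta_u^2+\frac{x^2\Sigma}{2\kappa I^2}\,\mathsf E\!\left[\frac{I^2X}{\Sigma}\right]=0,\tag{2.11}$$

and (2.4) becomes

$$F^2=2I^2\mathcal Q,\qquad \Sigma^2\mathcal Q=\frac{\Theta_u(2\Sigma-S\Theta_u)}{x^2}-X .\tag{2.12}$$

The null Menon–Dermer solutions are $\mathcal G=w=\Theta=0$.

## 3 An obstruction at the poles

We first determine what is possible on the axis. The Znajek condition was evaluated at the pole in [16]. Here we follow Eq. (2.2) along the axis.

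Let $0<a\le M$, and let $F$ be a stationary, axisymmetric force-free field that is $C^1$ near the north pole of the future horizon. The components $F_{r\theta}$ and $F_{v\theta}$ vanish on the axis, so $f$ and $\chi_u$ are continuous up to $u=1$, as is $\psi_u$. On the axis only the components $\psi_u$ and $\chi_r$ survive, and $F^2=2(\psi_u^2/\Sigma^2-\chi_r^2)$.

Suppose that $\psi_u\ne0$ at the pole. Near it, $\chi$ and $I$ are functions of $\psi$. The limits of $\chi_u/\psi_u$ and $I/\psi$ on the axis are therefore independent of $r$. Since $S/\psi\to-2/\psi_u$, Eq. (2.2) shows that

$$\frac{\Delta f}{(r^2+a^2)\psi_u}-\frac a{r^2+a^2}$$

is constant along the axis. Evaluating the constant at $r_+$ gives

$$(r-r_-)\,f=-\frac{a\,(r+r_+)}{2Mr_+}\,\psi_u\qquad(u=1).\tag{3.1}$$

For $a<M$, the ratio $|f/\psi_u|$ at the pole thus equals $a/(2M\sqrt{M^2-a^2})$, which diverges in the extreme limit. For $a=M$, Eq. (3.1) at $r=M$ contradicts $\psi_u\neq0$.

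More is true for analytic fields. Set $a=M=1$, and assume that $F$ is analytic near the pole and that $\psi$ is not identically zero on the horizon. Suppose that $\psi_u\neq0$ at some nearby point of the axis. Around that point, $\Omega$ and $I$ are analytic functions of $\psi$, with $I(0)=0$. Because $\psi$ vanishes on the axis, these relations continue analytically along it to the pole. With $z=1-u$, Eq. (2.2) reads

$$\frac\Sigma S\,I(\psi)+\left[(r^2+1)\Omega(\psi)-1\right]\psi_z=O(x^2).$$

Expand $\psi=\psi_0(z)+x\psi_1(z)+\dots$, where $\psi_0$ vanishes to order $k\ge1$ at $z=0$ and $\psi_1$ to order $j\geq1$ (possibly infinite). The order $x^0$ gives $I'(0)=-k\omega$, where $\omega=2\Omega(0)-1$. The order $x$ gives

$$\left[\frac{2I}{S}+2\Omega\psi_0'\right]+\left[\left(\frac{\Sigma_0I'}S+2\Omega'\psi_0'\right)\psi_1+(2\Omega-1)\psi_1'\right]=0,$$

with $I$ and $\Omega$ evaluated at $\psi_0$. The first bracket is $k\psi_0/z+O(z^k)$, which has order exactly $z^{k-1}$. If $\omega=0$, the second bracket is $O(z^k)$. If $\omega\ne0$, it is $\omega(j-k)\psi_1/z+O(z^j)$, which has order exactly $z^{j-1}$ for $j<k$ and is $O(z^k)$ for $j\ge k$. In no case do the brackets cancel.

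Hence $\psi_u=0$ along the axis. The lowest order in $z$ of $d\psi\wedge d\chi=0$ then gives $\chi_r=0$ there. To summarize:

**Result 1.** *Let $F$ be a stationary, axisymmetric force-free field on extreme Kerr. If $F$ is $C^1$ near a pole of the future horizon, then its magnetic field vanishes at that pole, and $F^2\le0$ there. If $F$ is analytic near the pole and $\psi$ is not identically zero on the horizon nearby, then $F$ vanishes on the adjacent part of the axis.*

This is a remnant of the vacuum Meissner effect (see [12]). It allows flux through the rest of the horizon, in agreement with the perturbative and numerical evidence of [17, 18].

## 4 Post-NHEK corrections to all orders

The scaling coordinate of [13] is $R=x/\lambda$, so the post-NHEK expansion in $\lambda$ is the Taylor expansion in $x$. To prove its convergence, we first remove all derivatives from the nonlinear terms.

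### 4.1 Semilinear form of the stream equation

The functions $I^2/S^4$ and $(\kappa-\Sigma)/S$ are analytic in $(x,u,w)$, and $\Theta_u=-\kappa w_u-(\kappa-\Sigma)/S$. Hence (2.10) has the form

$$\mathcal L\simeq\frac{S^4}{x^2}\left[A\,(x^2w_x^2+Sw_u^2)+2SBw_u+C\right],\qquad A=\frac{I^2N}{S^4\Sigma}.$$

The coefficients $A,B,C$ are analytic near $\{x=w=0,\ |u|\le1\}$, and on this set $A=\nu^2\Sigma_0^2>0$. The Kirchhoff-type substitution

$$\Phi=\int_0^w\sqrt{A(x,u,w')}\,dw'$$

therefore has an analytic inverse. It gives

$$\mathcal L\simeq\frac{S^4}{x^2}\left[x^2\Phi_x^2+S\Phi_u^2+2x^2A_1\Phi_x+2SA_2\Phi_u+A_3\right],$$

with analytic $A_i(x,u,\Phi)$. The terms linear in the gradient contribute no derivatives of $\Phi$ to the Euler–Lagrange equation, which is

$$x^2\Phi_{xx}+\mathcal D\Phi=\mathcal N(x,u,\Phi),\qquad \mathcal D=S\partial_u^2-10u\,\partial_u .\tag{4.1}$$

Here $\mathcal N=\frac12\partial_\Phi A_3-x^2\partial_xA_1-S\partial_uA_2+10uA_2$ is analytic up to $u=\pm1$. Equatorial symmetry gives $\mathcal N(x,-u,-\Phi)=-\mathcal N(x,u,\Phi)$.

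At $x=0$ one has $\Theta=-\Sigma_0w+O(w^2)=-\Phi/\nu+O(\Phi^2)$. The first term of (2.10), multiplied by $x^2$, is then $S^5\nu^2[(\Phi/\nu)_u]^2$ up to cubic terms. Consequently

$$\mathcal N(0,u,\Phi)=\mathcal V\Phi+O(\Phi^2),\qquad \mathcal V=\mathcal D\nu/\nu .\tag{4.2}$$

### 4.2 Convergence

The operator $\mathcal D$ is the Laplacian on zonal functions of the sphere $\mathbb S^{10}$. Its eigenfunctions are the Gegenbauer polynomials $P_l=C_l^{(9/2)}(u)/C^{(9/2)}_l(1)$. Thus $\mathcal T=x^2\partial_x^2+\mathcal D$ multiplies $x^nP_l$ by the even integer $n(n-1)-l(l+9)$.

For $n\ge1$ this integer vanishes only if $(l+5-n)(l+4+n)=20$. The two factors differ by the odd number $2n-1$, so the only possibilities are $(n,l)=(1,0)$ and $(10,6)$. Therefore

$$|n(n-1)-l(l+9)|\ge2\qquad(n\geq 1,\ l\text{ odd}).\tag{4.3}$$

This absence of resonances is the reason for the choice (2.7).

For $\rho>1$ and $x_0>0$ define the norm

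$$\Big\|\sum c_{nl}\,x^nP_l\Big\|=\sum|c_{nl}|\,x_0^n\rho^l .$$

We use three classical facts [19].

1. The product $P_lP_m$ is a convex combination of the $P_k$ with $k\le l+m$. Hence the norm is submultiplicative.
2. On the ellipse $E_\rho$ with foci $\pm1$ and semi-axis sum $\rho$, one has $|P_l|\le\rho^l$. Hence a series of finite norm is holomorphic for $|x|<x_0$ and $u$ inside $E_\rho$.
3. A bounded holomorphic function of $u$ inside a larger confocal ellipse has norm at most a constant times its supremum.

Write $\mathcal V=\sum\mathcal V_lP_l$ and assume

$$\sum_l|\mathcal V_l|<2 .\tag{4.4}$$

This holds for $\nu=1$, where $\mathcal V=0$, and for $\nu$ near $1$. Fix $\rho$ so close to $1$ that $\|\mathcal V\|=2\vartheta$ with $\vartheta<1$, and that $\mathcal N$ is holomorphic for $u$ in a larger ellipse and small $x,\Phi$. By Cauchy's estimates and fact 3,

$$\mathcal N=\sum\mathcal N_{ij}(u)\,x^i\Phi^j,\qquad \|\mathcal N_{ij}\|\le C_0^{\,1+i+j},\qquad \mathcal N_{00}=0,\qquad \mathcal N_{01}=\mathcal V .$$

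Consider the Banach space of real series that are odd in $u$ and vanish at $x=0$. It is preserved by $\mathcal N$ near the origin, and on it $\|\mathcal T^{-1}\|\le\frac12$ by (4.3). On the ball $\|\Phi\|\le C_1x_0$, the map $\Phi\mapsto\mathcal T^{-1}\mathcal N(x,u,\Phi)$ has Lipschitz constant $\vartheta+O(x_0)$, and

$$\|\mathcal T^{-1}\mathcal N\|\le\left(\vartheta C_1+\tfrac12\|\mathcal N_{10}\|\right)x_0+O(x_0^2).$$

For large $C_1$ and then small $x_0$, it is a contraction of the ball. Its fixed point is an analytic solution of (4.1). The coefficient of $x^n$ is unique, because $n(n-1)+\mathcal D-\mathcal V$ is invertible on odd functions by (4.3) and (4.4).

It remains to check regularity on the horizon. Since $w=0$ at $x=0$, we have $\Theta=x\Theta_1+O(x^2)$. The order $x$ of (2.11) says that $I^2S\Theta_1'/\Sigma_0$ is constant. This constant vanishes at $u=1$, and $\Theta_1$ is odd, so $\Theta_1=0$. To summarize:

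**Result 2.** *For data (2.6)–(2.7) obeying (4.4), there is exactly one formal solution $w=\sum_{n\ge1}x^nw_n(u)$ with coefficients odd and analytic on $[-1,1]$. It converges for small $|x|$, uniformly in $u$. The field (2.9) is an exact force-free solution, analytic in a neighborhood of the whole future horizon, poles included.*

## 5 Magnetically dominated solutions with energy extraction

Rather than solving for the second-order stream function, we derive an equation for $F^2$ itself. Let $P=\Sigma_0\mathcal Q|_{x=0}$ and $\gamma=\mathcal G/\Sigma_0$. Appendix A shows that

$$SP''+\left(\frac{2S\nu'}\nu-12u\right)P'+\left[\left(\frac{2S\nu'}\nu\right)'-8\right]P=\mathcal R'+\Sigma_0\left(\tfrac12\mathcal G'^2-2\gamma^2\right),\tag{5.1}$$

where

$$\mathcal R=4\gamma-2\mathcal G-2u\mathcal G'-2S\mathcal G'\gamma+u(3-u^2)\left(2\gamma^2-\tfrac12\mathcal G'^2\right).\tag{5.2}$$

Suppose that the coefficient of $P$ and the right-hand side of (5.1) are both negative on $[-1,1]$. Then $P>0$. Indeed, at a non-positive minimum of $P$ the left-hand side would be non-negative. This includes the endpoints, where $S=0$ and $uP'\le0$.

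Now choose

$$\nu=1,\qquad \mathcal G=-\alpha\,(s+s^3),\tag{5.3}$$

so that $\gamma=-\alpha u$. Then

$$\mathcal R=8\alpha u^3-\tfrac12\alpha^2\left(7u+13u^3+13u^5-9u^7\right),$$

and (5.1) becomes

$$SP''-12uP'-8P=-12\alpha(\alpha-2)u^2-3\alpha^2S\,(1+3u^2+12u^4).\tag{5.4}$$

The right-hand side is negative on $[-1,1]$ if $\alpha>2$ or $\alpha<0$. In either case $\mathcal Q>0$ on the whole horizon, and by compactness in a neighborhood of it. By (2.12), $F^2$ is then $\sin^8\theta$ times a positive analytic function.

For the outflows (2.5) we need

$$\int_{-1}^1S^3\Sigma_0\,du=\frac{64}{63},\qquad\int_{-1}^1S^4\Sigma_0\,du=\frac{1024}{1155},\qquad\int_{-1}^1S^4\Sigma_0(1+3u^2)\,du=\frac{17408}{15015}.$$

They give

$$\dot E=\frac{17408\,\pi}{15015}\left(\alpha-\frac{715}{408}\right),\qquad \dot J=\frac{34816\,\pi}{15015}\left(\alpha-\frac{13}{17}\right).\tag{5.5}$$

Both are positive for $\alpha>2$. To summarize:

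**Result 3.** *For every $\alpha>2$, the data (5.3) define an exact stationary, axisymmetric force-free field that is analytic in a neighborhood of the whole extreme Kerr horizon, axis included. It has $F^2>0$ at every point off the axis, and it extracts energy and angular momentum at the finite positive rates (5.5).*

All conditions used are strict inequalities, so regularity, magnetic dominance and extraction persist under small analytic changes of $\mathcal G$ and $\nu$ that preserve their parity. By Result 1, no analytic field threading the horizon is magnetically dominated on a larger part of a neighborhood of it.

The field lines rotate with

$$\Omega=\frac{2-\alpha(1-s^2)(1+3s^2)}{2(1-s^2)\left[1-\alpha(1+3s^2)\right]} .$$

For $\alpha=3$, its equatorial value is half the angular velocity of the horizon. As in the Menon–Dermer class, $\Omega$ is unbounded near the axis. This is not a singularity of $F$: it is the ratio of $q$ and $p$, which vanish there at different rates. The flux is of monopole type, and the usual split monopole is obtained by reversing $F$ in one hemisphere.

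## 6 Solutions on the whole exterior

We keep the data (5.3), take $\alpha<0$ small, and solve (2.11) for all $r>1$. We regard functions of $(r,u)$ as zonal functions on the cylinder $\mathbb R\times\mathbb S^{10}$, with coordinate $\tau=\log x$ along $\mathbb R$. Put

$$\varpi=x^2/r^2,\qquad\delta=x^2/\Sigma .$$

Let $\mathcal X^j$ be the Banach space of odd zonal functions $\Theta$ such that $\Theta/\varpi$ has finite Hölder norm $C^{j,1/2}$ on the cylinder. For $\Theta\in\mathcal X^2$, the quantities $\Theta_u/\varpi$, $r\Theta_r$ and $r^2\Theta_{rr}$ are bounded.

### 6.1 Existence and the sign of $F^2$

Divide (2.8) by $r^2$. For small $\alpha$ and $\Theta$, it determines $w$ as an analytic function of $(r^{-2},u,r^{-2}\Theta,\alpha)$, up to and including $r=1$ and $r=\infty$. Hence $r^3w_r$ and $r^4w_{rr}$ are analytic functions of $1/r$, $u$, $\alpha$, $\Theta$, $r\Theta_r$ and $r^2\Theta_{rr}$. The ratios $\kappa/r^2$ and $N/r^4$ are analytic and positive. It follows that the left-hand side of (2.11) has the form

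$$\mathcal F(\Theta,\alpha)=\mathcal D\Theta+a_1\,S\Theta_u+a_2\,S\Theta_u^2+\varpi\,a_3 .$$

Here $a_1,a_2$ are analytic in $(1/r,u,\Theta,\alpha)$. The function $a_3$ is analytic in these variables and in $r\Theta_r$, $r^2\Theta_{rr}$, $S\Theta_u$, $S\Theta_u^2$ and $\mathcal D\Theta$.

On the sphere, $S\Theta_u=\nabla u\cdot\nabla\Theta$ and $S\Theta_u^2=|\nabla\Theta|^2$. Thus $\mathcal F$ is a smooth map from a neighborhood of the origin in $\mathcal X^2\times\mathbb R$ to $\mathcal X^0$, with $\mathcal F(0,0)=0$.

To first order, $w=-[\Theta+\frac12(r^2-1)\mathcal G]/\Sigma$ and $\ell=\frac12\Sigma_0\mathcal G'-2uw$. The quadratic part of (2.10) is therefore

$$\frac{S^4\Sigma_0}\Sigma\left[\frac{S\Theta_u^2}{x^2}+\Sigma^2w_r^2-\left(\tfrac12\Sigma_0\mathcal G'-2uw\right)^2\right].$$

Varying it gives the linear part of $\mathcal F$,

$$\mathcal E\Theta+\delta\,(u\Sigma_0\mathcal G'-S\mathcal G)=\mathcal E\Theta-4\alpha\,\delta\,\sigma,\qquad\sigma=u^3\Sigma_0,$$

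where

$$\mathcal E=x^2\partial_r^2-2r\delta\,\partial_r+2\delta+S\partial_u^2+b\,\partial_u,\qquad b=-10u+2uS\left(\frac1{\Sigma_0}-\frac1\Sigma\right).\tag{6.1}$$

Appendix B proves that $\mathcal E:\mathcal X^2\to\mathcal X^0$ is an isomorphism. It also proves that the solution of $\mathcal Eh=-\delta\sigma$ satisfies

$$h_u\ge c\,\varpi\qquad\text{for some }c>0 .\tag{6.2}$$

The implicit function theorem now gives an exact solution $\Theta=-4\alpha h+O(\alpha^2)$, with the remainder measured in $\mathcal X^2$. Since $N>0$, the equation is elliptic on the cylinder, and it has analytic coefficients. The solution is therefore analytic for $r>1$, axis included [20].

The terms $X$ and $S\Theta_u^2/x^2$ are $O(\alpha^2)$ uniformly in $(r,u)$. Eq. (2.12) gives

$$\Sigma^2\mathcal Q=-8\alpha\,\frac{\Sigma h_u}{x^2}+O(\alpha^2).$$

By (6.2), for small $\alpha<0$ this lies between two positive multiples of $|\alpha|$ on the whole exterior.

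### 6.2 Regularity on the horizon

Near the horizon $w=O(x)$, so $\Phi$ is defined and solves (4.1). Let $\Phi^{\rm loc}$ be the analytic solution of Result 2 for the same data, and let $y=\Phi-\Phi^{\rm loc}$. Since $\mathcal V=0$, Eq. (4.2) gives

$$x^2y_{xx}+\mathcal Dy=c_1y,\qquad c_1=O(x).$$

By the interior Schauder estimates [21], $y$ and all its $\tau$- and $u$-derivatives are $O(x)$. The smooth even function $\eta=y/u$ thus tends to zero at the horizon, and it obeys

$$\mathcal M\eta\equiv x^2\eta_{xx}+S\eta_{uu}+\left(\frac{2S}u-10u\right)\eta_u-(10+c_1)\eta=0 .$$

Choose $x_1$ with $|c_1|\le1$ for $x\le x_1$, and $C>0$ with $|\eta|\le Cx^{7/2}$ at $x=x_1$. Then

$$\mathcal M(\pm\eta-Cx^{7/2})=C\left(\tfrac54+c_1\right)x^{7/2}>0 .$$

At a positive maximum the left-hand side would be negative; at $u=0$ one uses $\eta_u/u=\eta_{uu}$. Hence $|\eta|\le Cx^{7/2}$ for $x\leq x_1$.

The Schauder estimates extend the bound $y=O(x^{7/2})$ to all $\tau$- and $u$-derivatives. By (2.9), $F-F^{\rm loc}=O(x^{3/2})$, and its first derivatives are $O(x^{1/2})$. Continuing $F$ by $F^{\rm loc}$ for $x\le0$ gives a $C^1$ solution across the horizon. To summarize:

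**Result 4.** *For all sufficiently small $\alpha<0$, the data (5.3) define an exact stationary, axisymmetric force-free field on the entire exterior of extreme Kerr. It is analytic for $r>M$, axis included, and $C^1$ across the future horizon. There are constants $c_\pm>0$ such that*

$$c_-|\alpha|\,\frac{\sin^8\theta}{r^4}\le F^2\le c_+|\alpha|\,\frac{\sin^8\theta}{r^4}\qquad(r\ge M).$$

*Its energy and angular momentum fluxes are finite and are given by (5.5).*

Both rates are negative, so the black hole absorbs a flux coming from infinity.

## 7 Summary

We have turned the second-order construction of [13] into exact solutions and removed its divergences. The stream equation reduces to the semilinear equation (4.1), whose post-NHEK series converges. The sign of $F^2$ follows from a maximum principle for (5.1). For $\alpha>2$ the resulting fields are regular on the horizon and the axis and extract a finite power. For small $\alpha<0$ there are solutions with the same horizon data on the whole exterior. In both cases $F^2>0$ everywhere off the axis, and Eq. (3.1) shows that it cannot be positive at the poles.

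We have not continued the energy-extracting solutions through their light surfaces to infinity. Result 1 constrains any such magnetosphere at exact extremality: either its field is not magnetically dominated at the poles, or it is not $C^1$ there.

## A The second post-NHEK order

Let $\mu=I(u)^2$, and write $w=xw_1+x^2w_2+\dots$ and $\Theta=x^2\Theta_2+\dots$. Expanding (2.8) with $s-u=Sw-uSw^2+\dots$ gives

$$w_1=-\gamma,\qquad\Theta_2=-\Sigma_0w_2+2\gamma-uS\gamma^2-\tfrac12\mathcal G+S\mathcal G'\gamma .\tag{A.1}$$

On the horizon, $\kappa=\Sigma_0$ and $\ell=\Sigma_0\mathcal G'/2$. Hence (2.12) gives

$$P=2\Theta_2'+\Sigma_0\left(\tfrac14\mathcal G'^2-\gamma^2\right).\tag{A.2}$$

The order $x^2$ of (2.11) is

$$2\Sigma_0\left(\mu S\Theta_2'/\Sigma_0\right)'+\mathsf E_1+\mathsf E_2=0,\tag{A.3}$$

where $\mathsf E_1$ and $\mathsf E_2$ come from the two terms of $X$.

For the first term put $U(r,u,w)=I^2N/\Sigma$. Then $\mathsf E_1=-U_ww_r^2-2U_rw_r-2Uw_{rr}$. On the horizon, $U=\mu\Sigma_0$, $U_w=S(\Sigma_0\mu'+4u\mu)$ and $U_r=2\mu(1+S\mathcal G')$. Thus

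$$\mathsf E_1=-S(\Sigma_0\mu'+4u\mu)\gamma^2+4\mu(1+S\mathcal G')\gamma-4\mu\Sigma_0w_2 .$$

The second term is $-Y\xi_u^2$, with $\xi=\operatorname{artanh}s$ and $Y(r,u,\xi)=I^2(S\ell)^2/\Sigma$. It contributes

$$\mathsf E_2=\frac1{\xi_u}\frac{d}{du}\left(Y\xi_u^2\right)+\xi_u\,\partial_uY\big|_\xi .$$

On the horizon, $\xi_u=1/S$ and $\partial_u(S\ell)|_\xi=u(2+S\mathcal G')$. Thus

$$\mathsf E_2=\tfrac14S\left(\mu\Sigma_0\mathcal G'^2\right)'+\mu u\,\mathcal G'\left(2+\tfrac12S\mathcal G'\right).$$

In (A.3), eliminate $\Theta_2'$ with (A.2) and $w_2$ with (A.1), and use $\Sigma_0\gamma'=\mathcal G'-2u\gamma$. The terms in $\mu'$ that do not multiply $P$ cancel, leaving

$$\frac{\Sigma_0}\mu\left(\frac{\mu SP}{\Sigma_0}\right)'+4\Theta_2=\mathcal R ,\tag{A.4}$$

with $\mathcal R$ as in (5.2). Setting $\mu=S^4\Sigma_0\nu^2$, differentiating, and using (A.2) again gives (5.1).

Eq. (A.4) holds for any $\mu$, which allows a check. The data of [13] have $\mu\propto\Sigma_0/\sqrt S$ and $\mathcal G=g-(1+2/\beta)u$. With their condition $P(1)=0$, Eq. (A.4) gives near the axis

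$$F^2\propto\left[-3g^2+\frac{4g}\beta+\frac{2(2+\beta)(2+3\beta)}{\beta^2}\right]\theta ,$$

which agrees with the leading term found in Sec. 6 of that paper.

## B The linearized operator

The operator (6.1) is uniformly elliptic on the cylinder, with smooth coefficients that are bounded together with their derivatives. For $r>1$ and $0\le u\le1$,

$$\tfrac12\varpi\le\delta\le\varpi<1,\qquad\delta_r\ge0,\qquad\delta_u=-\frac{2u\delta}\Sigma,\qquad b_r=\frac{4ruS}{\Sigma^2},\qquad b_u\le-8,\qquad b\le-8u .$$

The bound on $b_u$ follows from

$$b_u=-10+2(1-3u^2)\left(\Sigma_0^{-1}-\Sigma^{-1}\right)-4u^2S\left(\Sigma_0^{-2}-\Sigma^{-2}\right).$$

**Invertibility.** Since $\mathcal Er=0$, the equation for $h/r$ has no zeroth-order term, so $h/r$ obeys the maximum principle. For $h\in\mathcal X^2$ this ratio tends to zero at both ends of the cylinder. Hence $\mathcal E$ is injective.

The same fact makes the Dirichlet problem for $\mathcal Eh=h_*$ uniquely solvable on $|\tau|\le\tau_0$, with zero boundary values [21]. For $h_*\in\mathcal X^0$ the solution is odd and zonal, so it vanishes on the equator.

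On $u\geq0$, the inequalities $\varpi'\ge0$ and $x^2\varpi''\le2\varpi$ give $\mathcal E(\varpi u)\le-4\varpi u$. Also $\mathcal E(\varpi u^2)\ge\varpi(2-Cu^2)$ for some constant $C$. Thus, for small $\varepsilon>0$,

$$\mathcal E\left[\varpi(u-\varepsilon u^2)\right]\le-2\varepsilon\varpi .$$

Comparison on the hemisphere yields $|h|\le(2\varepsilon)^{-1}\varpi\sup|h_*/\varpi|$, independently of $\tau_0$. Let $\tau_0\to\infty$ and apply the Schauder estimates on pieces of unit length. This gives a solution with $\|h\|_{\mathcal X^2}\le C\|h_*\|_{\mathcal X^0}$.

**Proof of (6.2).** Let $\mathcal Eh=-\delta\sigma$. By the Schauder estimates, all $\tau$- and $u$-derivatives of $h$ are $O(\varpi)$. By symmetry it suffices to work on $u\ge0$. There $0\le\delta\sigma\le2u$ and $\mathcal Eu\le-6u$, so comparison gives $0\le h\le u/3$.

Define $\mathcal E_1=\mathcal E-2u\partial_u+b_u$ and $\mathcal E_2=\mathcal E+2x\partial_r-2(r\delta)_r$. Differentiating the equation in $u$ and in $r$ gives

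$$\mathcal E_1h_u+\frac{4ru\delta}\Sigma\,h_r=-\frac\delta\Sigma\left(\Sigma\sigma'-2u\sigma-4uh\right)\le-\delta u^2,\tag{B.1}$$

$$\mathcal E_2h_r+b_r\,h_u=-\delta_r(\sigma+2h)\le0 .\tag{B.2}$$

Both coupling coefficients are non-negative. If the pair $(h_u,h_r)$ is replaced by $(r,u)$, the two left-hand sides are at most $-6r$ and $-4u$ respectively.

The functions $h_u/r$ and $h_r/u$ are smooth and even in $u$, and they tend to zero uniformly at both ends. Let $t\ge0$ be the least number for which

$$W=h_u+tr\ge0,\qquad\eta=h_r/u+t\ge0 .$$

Suppose that $t>0$. Then $W$ or $\eta$ attains the minimum value zero at some point.

If $W$ does, then $\mathcal E_1W\ge0$ there. This includes $u=1$, where $S=0$, $b<0$ and $W_u\le0$. But (B.1) and $\eta\ge0$ give $\mathcal E_1W\le-6tr$, a contradiction.

If $\eta$ does, then at that point

$$u^{-1}\mathcal E_2(u\eta)=x^2\eta_{rr}+S\eta_{uu}+(b+2S/u)\eta_u\ge0,$$

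including at $u=0$ and $u=1$. But (B.2) and $W\geq0$ give $u^{-1}\mathcal E_2(u\eta)\le-4t$, again a contradiction.

Hence $t=0$. In particular $h_r\ge0$, and (B.1) gives $\mathcal E_1h_u\le-\frac12\varpi u^2$. On the other hand, for some $C>0$,

$$\mathcal E_1\left[\varpi(u^2+\varepsilon)\right]\ge\varpi(2-Cu^2-C\varepsilon)=-C\varpi u^2\qquad\text{if }\varepsilon=2/C .$$

So $Z=h_u-\varpi(u^2+\varepsilon)/(2C)$ satisfies $\mathcal E_1Z\le0$, and $Z/r$ tends to zero at both ends. Since $\mathcal E_1r=b_ur<0$, the ratio $Z/r$ cannot have a negative minimum. Therefore $h_u\ge\varpi/C^2$, which is (6.2).
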